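\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title[Second variation and nonsymmetric diffusion operators]
{A second variation proof of entropy convexity for nonsymmetric diffusion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Ketterer's theorem that a lower bound on the
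Bakry-Emery tensor of $\Delta+\alpha$, for a smooth $1$-form $\alpha$ on a
compact manifold, is equivalent to each of the following: convexity of the
entropy corrected by a line integral, an evolution variational inequality,
Wasserstein contraction, and the Bakry-Emery condition. We move every transport
geodesic by a small Gaussian vector in a parallel frame, and use that the action
cannot fall below the optimal cost. No optimal map, Kantorovich potential or
Monge-Amp\`ere equation is needed. The same computation gives the sharp condition
$CD(K,N)$ on complete manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
This article gives a simpler proof of Ketterer's description \cite{ket} of
curvature bounds for diffusions with arbitrary drift. Throughout, $(M,g)$ is a
complete, connected, smooth Riemannian manifold of dimension $n$ without boundary,
$\alpha=\langle Z,\cdot\rangle$ is a smooth $1$-form, and $K\in\R$. The operator
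$Lf=\Delta f+\alpha(\nabla f)$ has the Bakry-Emery tensors
\[
\ric^N_\alpha(v,v)=\ric(v,v)-(\nabla_v\alpha)(v)-\frac{\alpha(v)^2}{N-n},
\qquad N\in(n,\infty].
\]
As usual, $\ric^n_\alpha\geq K$ means that $\alpha=0$ and $\ric\geq K$, and for
$N<n$ the bound $\ric^N_\alpha\geq K$ never holds.

For exact $\alpha$, lower bounds on these tensors correspond to convexity of
entropies along Wasserstein geodesics \cite{ov,cms,rs,sturm,lv}. Ketterer found
that this remains true for every $\alpha$ if one subtracts from the entropy the
integral of $\alpha$ along the transport geodesics. His proof starts from
McCann's optimal map \cite{mccann}, the Alexandrov-Bangert theorem on second
derivatives of its potential, and the almost everywhere Jacobian equation of
\cite{cms}. It continues with the matrix Riccati equation. The link with the
semigroup then uses Kantorovich duality, the Hopf-Lax semigroup, a derivative
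estimate for the entropy from \cite{agmr}, and Kuwada's duality \cite{kuwada}.

In the symmetric case there are also proofs without optimal maps. Otto and
Westdickenberg \cite{ow} and Daneri and Savar\'e \cite{ds} deform curves of
densities on a compact manifold by a gradient flow. Closest to our argument are
Baradat and Monsaingeon \cite{bm}, on the flat torus, and Monsaingeon, Tamanini
and Vorotnikov \cite{mtv}, in metric spaces that carry an $EVI$ gradient flow; see
also Lavenant \cite{lav}. They run the flow on the interior of a geodesic and read
off convexity from minimality. We owe to these works the idea of a noisy
competitor, the tent function, and the completed square in
Lemma~\ref{lem:action}. These arguments concern functionals of the measure alone.
They do not treat line integrals or the sharp coefficients $\tau_{K,N}$.

We dispense with the flow and attach the noise to the individual geodesics:
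$\gamma_s$ is replaced by $\exp_{\gamma_s}(\eps F(s)\xi)$, where $\xi$ is a
Gaussian vector in a parallel frame and $F(s)$ is a diagonal matrix. Ricci
curvature then appears as the averaged second variation of energy, as in the
classical proof of the Bonnet-Myers theorem. This step,
Proposition~\ref{prop:key}, is to our knowledge new. Its only geometric input is
the Taylor expansion of the exponential map, and all densities that are
differentiated are smooth. Since it follows single geodesics, it needs no
compactness of $M$, and the drift enters through one integration by parts.

Apart from textbook facts, which we list where they are needed, the proofs are
self-contained. None of the tools named in the second paragraph is invoked. We
prove the following two statements, which are Theorems 1.1 and 4.2 of \cite{ket}.
The definitions are recalled in Sections \ref{sec:pre} and \ref{sec:evi}.

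\begin{theorem}\label{thm:A}
Suppose that $M$ is compact. Write $P_t$ for the semigroup generated by $L$ and
$\mathcal H_t$ for its dual action on probability measures. Each of the following
properties implies the others.
\begin{itemize}
\item[(i)] $\ric^\infty_\alpha\geq K$.
\item[(ii)] $(M,d,\vol,\alpha)$ satisfies $CD(K,\infty)$.
\item[(iii)] For each probability measure $\mu$, the curve $\mathcal H_t\mu$ is an
$EVI_{K,\infty}$-flow curve that starts in $\mu$.
\item[(iv)] $W_2(\mathcal H_t\mu,\mathcal H_t\nu)\leq e^{-Kt}W_2(\mu,\nu)$ for all
$\mu,\nu$ and $t\geq0$.
\item[(v)] $P_t$ satisfies $BE(K,\infty)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:B}
Let $M$ be complete and $N\in[1,\infty]$. Then $\ric^N_\alpha\geq K$ is equivalent
to $CD(K,N)$ and, for $N<\infty$, also to $CD^*(K,N)$.
\end{theorem}

\section{Preliminaries}\label{sec:pre}
\noindent
\paragraph{\textbf{Optimal plans and entropy}}
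Let $\mathcal P^2(M)$ be the set of probability measures with finite second
moment, with the quadratic Wasserstein distance $W_2$. Let $\mathcal P^2(\vol)$
consist of the absolutely continuous ones. We write $\mathcal G(M)$ for the space
of minimizing constant speed geodesics $\gamma:[0,1]\to M$, and
$e_s(\gamma)=\gamma_s$. An \emph{optimal plan} from $\mu_0$ to $\mu_1$ is a
probability measure $\Pi$ on $\mathcal G(M)$ such that $(e_0,e_1)_\star\Pi$ is an
optimal coupling of $\mu_0,\mu_1\in\mathcal P^2(M)$. We put
$\mu_s=(e_s)_\star\Pi$, and $\rho_s$ denotes the density of $\mu_s$ if there is
one. The entropy is $\Ent(\rho\vol)=\Ent(\rho)=\int\rho\log\rho\,d\vol$, and it is
$+\infty$ on measures without density. Line integrals are denoted by
\[
\phi_t(\gamma)=\int_0^t\alpha(\dot\gamma_s)\,ds,\qquad
\phi_t(\Pi)=\int\phi_t(\gamma)\,d\Pi(\gamma).
\]

We use the following basic facts \cite{villani}. Optimal plans exist, and their
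normalized restrictions are optimal. Any $\gamma,\eta$ in the support of an
optimal plan satisfy
\begin{equation}\label{eq:mon}
d^2(\gamma_0,\gamma_1)+d^2(\eta_0,\eta_1)
\leq d^2(\gamma_0,\eta_1)+d^2(\eta_0,\gamma_1).
\end{equation}
For measures on a fixed compact set, $W_2$ metrizes weak convergence and $\Ent$ is
lower semicontinuous. We also need the classical fact that transport geodesics do
not collide.

\begin{lemma}\label{lem:inj}
If $\Pi$ is optimal and $0<t<1$, then $e_t$ is injective on $\supp\Pi$.
\end{lemma}
\begin{proof}
Let $\gamma,\eta\in\supp\Pi$ have lengths $\ell,m$, and let $\gamma_t=\eta_t$. The
right side of \eqref{eq:mon} is at most
\[
(t\ell+(1-t)m)^2+(tm+(1-t)\ell)^2=\ell^2+m^2-2t(1-t)(\ell-m)^2.
\]
Hence $\ell=m$, and the path that follows $\gamma$ up to time $t$ and $\eta$
afterwards is minimizing. It has no corner, so $\dot\gamma_t=\dot\eta_t$ and
$\gamma=\eta$.
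\end{proof}

\paragraph{\textbf{The exponential map}}
For small $u\in T_xM$ we identify $T_{\exp_xu}M$ with $T_xM$ by parallel transport
along $r\mapsto\exp_x(ru)$. Let $x_s$ be a curve with velocity $v$, and let $u_s$
be a vector field along it with covariant derivative $w$. Then, uniformly for $x_s$
in a compact set,
\begin{equation}\label{eq:exp}
\frac{d}{ds}\exp_{x_s}(u_s)=v+w-\tfrac12R(v,u)u+O\big(|u|^3|v|+|u|^2|w|\big).
\end{equation}
Indeed, the left side is $X(1)$, where $X''+R(X,u)u=0$, $X(0)=v$ and $X'(0)=w$. In
particular $D\exp_x(u)=\id+O(|u|^2)$. Its determinant $J_x(u)$ is smooth in $u$,
so $J_x(u)=1+O(|u|^2)$ and $\nabla J_x(u)=O(|u|)$.

Let $\gamma\in\mathcal G(M)$ and let $w$ be a small parallel field along $\gamma$.
Applying \eqref{eq:exp} to $\exp_{\gamma_s}((1-s)w)$ gives the first variation
inequality
\begin{equation}\label{eq:first}
\tfrac12d^2(\exp_{\gamma_0}w,\gamma_1)\leq
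\tfrac12d^2(\gamma_0,\gamma_1)-\langle w,\dot\gamma_0\rangle+O(|w|^2),
\end{equation}
uniformly for $\gamma$ in a compact set.
\smallskip

\paragraph{\textbf{Curvature-dimension conditions}}
Let $\sin_k$ solve $y''+ky=0$ with $y(0)=0$, $y'(0)=1$. Put
$\sigma_k^{(t)}=\sin_k(t)/\sin_k(1)$ for $k<\pi^2$, and $\sigma^{(t)}_k=\infty$ for
$k\geq\pi^2$. For $t\in(0,1)$ and $\ell\geq 0$ set
\[
\sigma^{(t)}_{K,N}(\ell)=\sigma^{(t)}_{K\ell^2/N},\qquad
\tau^{(t)}_{K,N}(\ell)=t^{\frac1N}\big(\sigma^{(t)}_{K\ell^2/(N-1)}\big)^{1-\frac1N}.
\]
For $N=1$ the second coefficient is $\infty$ if $K\ell^2>0$, and $t$ otherwise. One
has $\sigma_{K,N}^{(t)}\leq\tau^{(t)}_{K,N}$, see \cite[Lemma 1.2]{sturm}.

\begin{definition}[{\cite[Definitions 3.1 and 3.2]{ket}}]\label{def:cd}
Let $N\in[1,\infty)$. The condition $CD(K,N)$ holds if any two compactly supported
$\mu_0,\mu_1\in\mathcal P^2(\vol)$ are joined by an optimal plan such that, for all
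$t\in(0,1)$, $\mu_t$ has a density and
\begin{equation}\label{eq:cdN}
\int r_t^{-\frac1N}d\Pi\geq\int\Big[\tau^{(1-t)}_{K,N}(|\dot\gamma|)\,r_0^{-\frac1N}
+\tau^{(t)}_{K,N}(|\dot\gamma|)\,r_1^{-\frac1N}\Big]d\Pi .
\end{equation}
Here and below $r_s=r_s(\gamma)=\rho_s(\gamma_s)e^{-\phi_s(\gamma)}$. With $\sigma$
in place of $\tau$ this is $CD^*(K,N)$.

The condition $CD(K,\infty)$ holds if any two compactly supported $\mu_0,\mu_1$
with bounded densities are joined by an optimal plan that has bounded compression,
i.e.\ $\sup_s\|\rho_s\|_\infty<\infty$, and satisfies for all $t\in(0,1)$
\begin{equation}\label{eq:cd}
\begin{split}
\Ent(\mu_t)-\phi_t(\Pi)\leq{}&(1-t)\Ent(\mu_0)+t\big[\Ent(\mu_1)-\phi_1(\Pi)\big]\\
&-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
\end{split}
\end{equation}
\end{definition}
\noindent
We have corrected two misprints of \cite{ket}, a repeated factor $K$ and a repeated
superscript $(1-t)$. For $N=\infty$ and marginals of unbounded support, see
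Remark~\ref{rem:support}.

\section{Second variation of optimal plans}
\noindent
In this section there is no $1$-form and no curvature assumption. Fix
$t,\theta\in(0,1)$, and let $\lambda=1-\theta$ on $[0,t)$ and $\lambda=-\theta$ on
$(t,1]$. A continuous, piecewise smooth function $y$ then satisfies
\begin{equation}\label{eq:lambda}
\int_0^1\lambda y'\,ds=y(t)-(1-\theta)y(0)-\theta y(1).
\end{equation}

\begin{definition}
A \emph{profile} is a continuous function $b$ on $[0,1]$ that is smooth on $[0,t]$
and on $[t,1]$, positive on $(0,1)$, and satisfies $b=0$ and $b'=\lambda$ at $s=0$
and $s=1$.
\end{definition}
\noindent
A profile is comparable to $s(1-s)$, and $|b'-\lambda|\leq Cb$. For
Theorem~\ref{thm:A} we only need $\theta=t$ and the \emph{tent}
$b(s)=\min\{(1-t)s,\,t(1-s)\}$, for which $b'=\lambda$.

\begin{proposition}\label{prop:key}
Let $a,b$ be profiles, and put
\[
I(\gamma)=\int_0^1\Big[\frac{(a'-\lambda)^2}{4a}+(n-1)\frac{(b'-\lambda)^2}{4b}
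-b\,\ric(\dot\gamma,\dot\gamma)\Big]ds .
\]
For every optimal plan $\Pi$ between $\mu_0,\mu_1\in\mathcal P^2(\vol)$, the measure
$\mu_t$ has a density, and for $\Pi$-a.e.\ $\gamma$
\begin{equation}\label{eq:key}
\log\rho_t(\gamma_t)\leq(1-\theta)\log\rho_0(\gamma_0)+\theta\log\rho_1(\gamma_1)+I(\gamma).
\end{equation}
\end{proposition}
\noindent
We first compare action and entropy along a smooth curve of densities.

\begin{lemma}\label{lem:action}
Let $\varrho_s$ be probability densities and $j_s$ vector fields, $s\in[0,1]$, all
supported in one compact set. Assume that $\varrho$ is continuous, and that on both
$[0,t]\times M$ and $[t,1]\times M$ the pair $(\varrho,j)$ is a smooth solution of
$\partial_s\varrho+\Div j=0$. If $|j+\eps^2\lambda\nabla\varrho|^2\leq\varrho\,w$ for
a measurable function $w\geq0$, then
\[
W_2^2(\varrho_0,\varrho_1)+2\eps^2\big[\Ent(\varrho_t)-(1-\theta)\Ent(\varrho_0)
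-\theta\Ent(\varrho_1)\big]\leq\int_0^1\!\!\int w\,d\vol ds .
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be a bounded open neighbourhood of the compact set, let $\delta>0$, and
put $v=j/(\varrho+\delta)$. The flow of $v$ preserves $\Omega$ and carries
$(\varrho_0+\delta)\vol$ to $(\varrho_s+\delta)\vol$. At time $1$ it therefore carries
$\varrho_0\vol$ to a probability measure
$\nu_\delta\leq(\varrho_1+\delta)\vol|_\Omega$ with
\[
W_2^2(\varrho_0,\nu_\delta)\leq\int_0^1\!\!\int|v|^2(\varrho+\delta)\,d\vol ds .
\]
The function $y(s)=\int_\Omega(\varrho_s+\delta)\log(\varrho_s+\delta)\,d\vol$ has
derivative $\int\langle v,\nabla\varrho\rangle\,d\vol$, and
\[
|v|^2(\varrho+\delta)+2\eps^2\lambda\langle v,\nabla\varrho\rangle
\leq\frac{|j+\eps^2\lambda\nabla\varrho|^2}{\varrho+\delta}\leq w .
\]
Integrate this and use \eqref{eq:lambda}. As $\delta\to0$, we have
$y(s)\to\Ent(\varrho_s)$, and $\nu_\delta\to\varrho_1\vol$ in total variation.
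\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
In steps 1--3 we assume that $\Pi$ has compact support and that $\rho_i\leq C_i$ for
$i=0,1$. We show that then
\begin{equation}\label{eq:int}
\Ent(\mu_t)\leq(1-\theta)\log C_0+\theta\log C_1+\int I\,d\Pi .
\end{equation}
All error terms refer to $\eps\to0$ and are uniform in $s$ and in $\gamma\in\supp\Pi$.
\medskip

\noindent\textbf{1.} \emph{The perturbation.}
Let $\chi:\R^n\to[0,1]$ be smooth and radial, equal to $1$ on $B_1$ and supported in
$B_2$. Let $\xi$ be a random vector with the truncated Gaussian density
\[
q(\xi)=c_\eps\,\chi(\sqrt\eps\,\xi)^2e^{-|\xi|^2/2},
\]
and put $\zeta=\xi+\nabla\log q(\xi)$. Each moment of $\xi$ is bounded as $\eps\to0$,
and
\begin{equation}\label{eq:gauss}
\E\xi=0,\qquad\E\xi_i\xi_l=\delta_{il}+O(\eps),\qquad\E|\zeta|^2=O(\eps^8).
\end{equation}
The last bound holds because
$|\zeta|^2q=4\eps c_\eps|\nabla\chi|^2(\sqrt\eps\xi)e^{-|\xi|^2/2}$ vanishes for
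$|\xi|<\eps^{-1/2}$.

Along each $\gamma$ choose, measurably in $\gamma$, a parallel orthonormal frame
$E_1,\dots,E_n$ with $\dot\gamma=|\dot\gamma|E_1$. It identifies $T_{\gamma_s}M$ with
$\R^n$. Define
\begin{gather*}
f_1=\sqrt{2a+\eps^4},\qquad f=\sqrt{2b+\eps^4},\qquad F=\diag(f_1,f,\dots,f),\\
u=\eps F(s)\xi,\qquad Y_s=\exp_{\gamma_s}(u).
\end{gather*}
Since $|u|=O(\sqrt\eps)$, the map $\xi\mapsto Y_s$ is a diffeomorphism on a
neighbourhood of $\supp q$ when $\eps$ is small. So, for fixed $\gamma$, the random
point $Y_s$ has a density $p=p^\gamma_s$ and a velocity field $V=V^\gamma_s$, given by
\begin{equation}\label{eq:p}
p(Y_s)=\frac{q(\xi)}{\eps^n\det F(s)\,J_{\gamma_s}(u)},\qquad V(Y_s)=\partial_sY_s .
\end{equation}
They satisfy $\partial_sp+\Div(pV)=0$. For fixed $\eps$, both $p$ and $pV$ are smooth
on $[0,t]\times M$ and on $[t,1]\times M$, with derivatives bounded uniformly in
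$\gamma$. By the Cauchy-Schwarz inequality, Lemma~\ref{lem:action} applies to
\[
\varrho=\int p\,d\Pi,\qquad j=\int pV\,d\Pi,\qquad
w=\int\big|V+\eps^2\lambda\nabla\log p\big|^2\,p\,d\Pi .
\]
(Note that $\nabla p=0$ wherever $p=0$.)
\medskip

\noindent\textbf{2.} \emph{Its action.}
Because $a$ and $b$ are profiles, the quantities $|F|/f$, $f|F'|$, $f|F^{-1}|$ and
the matrix
\[
A:=F'-\lambda F^{-1}
=\diag\Big(\frac{a'-\lambda}{f_1},\frac{b'-\lambda}{f},\dots,\frac{b'-\lambda}{f}\Big)
\]
are uniformly bounded. Also $\eps^2\leq f\leq C$. Hence \eqref{eq:exp} and
\eqref{eq:p} give, at the point $Y_s$,
\begin{align*}
V&=\dot\gamma+\eps F'\xi-\tfrac12R(\dot\gamma,u)u+O(\eps^3|\xi|^3),\\
\eps^2\nabla\log p&=\big(\id+O(|u|^2)\big)\big(\eps F^{-1}(\zeta-\xi)+O(\eps^2|u|)\big)\\
&=-\eps F^{-1}\xi+O\big(\eps^3(1+|\xi|^3)+\eps^{-1}|\zeta|\big).
\end{align*}
By \eqref{eq:gauss} it follows that
\[
V+\eps^2\lambda\nabla\log p=\dot\gamma+\eps A\xi-\tfrac12R(\dot\gamma,u)u+O(\eps^3)
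\quad\text{in }L^2(q\,d\xi).
\]
We square and take the expectation. The term of order $\eps$ has mean zero. Since
$R(\dot\gamma,E_1)=0$, we have
$\E\langle R(\dot\gamma,u)u,\dot\gamma\rangle=\eps^2f^2\ric(\dot\gamma,\dot\gamma)+O(\eps^3)$.
Thus
\[
\E\big|V+\eps^2\lambda\nabla\log p\big|^2
=|\dot\gamma|^2+\eps^2\big[\operatorname{tr}A^2-2b\,\ric(\dot\gamma,\dot\gamma)\big]+O(\eps^3).
\]
Integrate in $s$ and $\gamma$. As $f_1^2\geq2a$, $f^2\geq2b$ and $\Pi$ is optimal,
\begin{equation}\label{eq:w}
\int_0^1\!\!\int w\,d\vol ds\leq W_2^2(\mu_0,\mu_1)+2\eps^2\int I\,d\Pi+O(\eps^3).
\end{equation}

\noindent\textbf{3.} \emph{The limit.}
For $i=0,1$ we have $F(i)=\eps^2\id$, so $W_2(\varrho_i,\mu_i)=O(\eps^3)$ and
$W_2^2(\varrho_0,\varrho_1)=W_2^2(\mu_0,\mu_1)+O(\eps^3)$. Therefore
Lemma~\ref{lem:action} and \eqref{eq:w} yield
\[
\Ent(\varrho_t)\leq(1-\theta)\Ent(\varrho_0)+\theta\Ent(\varrho_1)+\int I\,d\Pi+O(\eps).
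\]
Let $Q(|\cdot|)$ be the density of $\eps^3\xi$ on $\R^n$. By \eqref{eq:p},
$p_i^\gamma(y)=(1+o(1))\,Q(d(\gamma_i,y))$. Integrating in normal coordinates at $y$,
we get, uniformly in $y$,
\[
\varrho_i(y)\leq(1+o(1))\,C_i\int Q(d(x,y))\,d\vol(x)=(1+o(1))\,C_i .
\]
So $\Ent(\varrho_i)\leq\log C_i+o(1)$. Finally $W_2(\varrho_t,\mu_t)=O(\eps)$, and
lower semicontinuity of the entropy gives \eqref{eq:int}.
\medskip

\noindent\textbf{4.} \emph{Restriction.}
We conclude by the usual restriction argument (compare \cite{sturm,villani}). Let
$\Pi$ be as in the proposition. Consider a compact set $\Gamma\subset\supp\Pi$ with
$m=\Pi(\Gamma)>0$, on which $\rho_i(\gamma_i)\leq C_i$ and $I\leq c$ for some
constants. The plan $m^{-1}\Pi|_\Gamma$ is optimal, and its end densities are at most
$C_i/m$. By Lemma~\ref{lem:inj} its marginal at time $t$ is
$m^{-1}\mu_t|_{e_t(\Gamma)}$, and by \eqref{eq:int} this measure has a density.
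Countably many such $\Gamma$ exhaust $\Pi$, so $\mu_t$ has a density $\rho_t$. The
terms $\log m$ in \eqref{eq:int} cancel, and we are left with
\[
\frac1m\int_\Gamma\log\rho_t(\gamma_t)\,d\Pi\leq(1-\theta)\log C_0+\theta\log C_1+c .
\]
Suppose \eqref{eq:key} failed on a set of positive measure. By inner regularity there
would be rational $C_0,C_1,c$ and a set $\Gamma$ as above on which
$\log\rho_t(\gamma_t)$ exceeds the right side. This is a contradiction.
\end{proof}

\section{The curvature-dimension condition}
\noindent
In this section we prove Theorem~\ref{thm:B}. For one direction it only remains to
choose the profiles.

\begin{proposition}\label{prop:point}
Assume $\ric^N_\alpha\geq K$. Let $\Pi$ be any optimal plan between
$\mu_0,\mu_1\in\mathcal P^2(\vol)$, and let $t\in(0,1)$. Then $\mu_t$ has a density,
and $\Pi$-almost everywhere
\begin{align}
\log r_t&\leq(1-t)\log r_0+t\log r_1-\tfrac K2t(1-t)|\dot\gamma|^2
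&&\text{if }N=\infty,\label{eq:ptinf}\\
r_t^{-\frac1N}&\geq\tau^{(1-t)}_{K,N}(|\dot\gamma|)\,r_0^{-\frac1N}
+\tau^{(t)}_{K,N}(|\dot\gamma|)\,r_1^{-\frac1N}
&&\text{if }N<\infty.\label{eq:ptN}
\end{align}
\end{proposition}
\begin{proof}
\textbf{1.} Put $z(s)=\alpha(\dot\gamma_s)$, so that
$z'=(\nabla_{\dot\gamma}\alpha)(\dot\gamma)$. Let $N=\infty$. Take $\theta=t$, and let
$a=b$ be the tent. Then $\int_0^1b\,ds=t(1-t)/2$. An integration by parts and
\eqref{eq:lambda} give
\[
I(\gamma)\leq-\int_0^1b\,\big(K|\dot\gamma|^2+z'\big)ds
=-\tfrac K2t(1-t)|\dot\gamma|^2+\phi_t(\gamma)-t\phi_1(\gamma).
\]
So \eqref{eq:key} implies \eqref{eq:ptinf}. The next two steps treat finite $N$ and
are not needed for Theorem~\ref{thm:A}.
\medskip

\noindent\textbf{2.} For $\theta\in(0,1)$ and $k<\pi^2$ there is a profile $b=b_k$ with
\begin{equation}\label{eq:bk}
\int_0^1\Big[\frac{(b'-\lambda)^2}{4b}-kb\Big]ds=S_k:=
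(1-\theta)\log\frac{1-\theta}{\sigma_k^{(1-t)}}+\theta\log\frac{\theta}{\sigma_k^{(t)}} .
\end{equation}
Indeed, let $b=yG$, where
\[
y(s)=(1-\theta)\frac{\sigma_k^{(1-s)}}{\sigma_k^{(1-t)}}
+\theta\frac{\sigma_k^{(s)}}{\sigma_k^{(t)}},\qquad
G(s)=\begin{cases}\sigma_k^{(1-t)}\sin_k(s),&s\leq t,\\
\sigma_k^{(t)}\sin_k(1-s),&s\geq t.\end{cases}
\]
Here $y>0$ and $y(t)=1$, while $G$ is continuous and vanishes at $0$ and $1$. On either
side of $t$ both functions solve the equation of $\sin_k$. So their Wronskian is
constant there, and evaluation at $0$ and $1$ shows $yG'-y'G=\lambda$. Hence
$b'-\lambda=2y'G$, and $b$ is a profile. The integrand in \eqref{eq:bk} equals
\[
\frac{(y')^2G}{y}+y''G=(y'G)'-\lambda(\log y)',
\]
and \eqref{eq:bk} follows from \eqref{eq:lambda}.
\medskip

\noindent\textbf{3.} Let $n<N<\infty$. We integrate by parts as in step 1 and complete
a square:
\begin{align*}
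-\int_0^1b\,\ric(\dot\gamma,\dot\gamma)\,ds
&\leq\int_0^1\Big[\lambda z+(b'-\lambda)z-\frac{bz^2}{N-n}-K|\dot\gamma|^2b\Big]ds\\
&\leq\phi_t-\theta\phi_1
+\int_0^1\Big[(N-n)\frac{(b'-\lambda)^2}{4b}-K|\dot\gamma|^2b\Big]ds .
\end{align*}
For $N=n$ we have $z=0$, and the final bound holds as well. Take $a=b_0$ and $b=b_k$.
If $(N-1)k\leq K|\dot\gamma|^2$, then
$I(\gamma)\leq\phi_t-\theta\phi_1+S_0+(N-1)S_k$. With
$\tau_k^{(t)}=t^{1/N}(\sigma_k^{(t)})^{1-1/N}$, inequality \eqref{eq:key} becomes
\[
r_t^{-\frac1N}\geq\Big(\frac{A_0}{1-\theta}\Big)^{1-\theta}\Big(\frac{A_1}{\theta}\Big)^{\theta},
\qquad A_0=\tau_k^{(1-t)}r_0^{-\frac1N},\quad A_1=\tau_k^{(t)}r_1^{-\frac1N}.
\]
For almost every $\gamma$ this holds for all rational $\theta\in(0,1)$ and all rational
$k<\pi^2$ with $(N-1)k\leq K|\dot\gamma|^2$. Letting $\theta\to A_1/(A_0+A_1)$ gives
$r_t^{-1/N}\geq A_0+A_1$.

If $N>1$, let $k$ increase to $\min\{\pi^2,K|\dot\gamma|^2/(N-1)\}$. This proves
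\eqref{eq:ptN}, also when the coefficients are infinite. If $N=1$, then $n=1$,
$\alpha=0$ and $K\leq0=\ric$. In this case we may replace $K$ by $0$ and take $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\textbf{1.} Assume $\ric^N_\alpha\geq K$. Integrating \eqref{eq:ptN} gives $CD(K,N)$,
and hence $CD^*(K,N)$. Let $N=\infty$. For compactly supported marginals,
$|\dot\gamma|$ and $\phi_t(\gamma)$ are uniformly bounded on $\supp\Pi$. So
\eqref{eq:ptinf} integrates to \eqref{eq:cd}, for \emph{every} optimal plan between
compactly supported measures of finite entropy. If $\rho_0$ and $\rho_1$ are bounded,
then \eqref{eq:ptinf} also gives bounded compression.
\medskip

\noindent\textbf{2.} Conversely, assume $CD^*(K,N)$ if $N<\infty$, and $CD(K,\infty)$ if
$N=\infty$. As in \cite{lv,sturm,ket} we test with a short smooth transport. Fix
$x\in M$, $0\neq v\in T_xM$ and $c\in\R$. Choose $\psi\in C_c^\infty(M)$ with
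$\nabla\psi(x)=v$ and $\nabla^2\psi(x)=c\,g$, and put $T_s(y)=\exp_y(s\nabla\psi(y))$.
Let $\delta>0$ be small. For $0\leq s\leq\delta$ the map $T_s$ is $C^1$-close to the
identity and equals it off a compact set, so it is a diffeomorphism.

Given $y'\in M$, the function $y\mapsto\delta\psi(y)+\frac12d^2(y,y')$ attains its
minimum. By \eqref{eq:first}, every $\gamma\in\mathcal G(M)$ from a minimum point $y$ to
$y'$ has $\dot\gamma_0=\delta\nabla\psi(y)$. So $T_\delta^{-1}(y')$ is the only minimum
point, and this geodesic is unique. The term $\delta\psi(y)$ has the same integral under
all couplings of given marginals. Hence, for compactly supported $\mu_0$, the only
optimal plan from $\mu_0$ to $(T_\delta)_\star\mu_0$ is the one carried by the curves
$s\mapsto T_{s\delta}(y)$.
\medskip

\noindent\textbf{3.} Let $\mu_0$ be the normalized volume of a small ball around $x$.
Along the curve that starts at $y$ we have $r_s=r_0e^{-h_y(s\delta)}$, where
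\[
h_y(s)=\log\det DT_s(y)+\int_0^s\alpha\big(\partial_{s'}T_{s'}(y)\big)\,ds' .
\]
Apply the assumed condition with $t=\frac12$ and shrink the ball to $x$. For $h=h_x$ we
obtain
\[
e^{h(\delta/2)/N}\geq\sigma^{(1/2)}_{K\delta^2|v|^2/N}\big(1+e^{h(\delta)/N}\big),
\quad\text{respectively}\quad
h(\tfrac\delta2)\geq\tfrac12h(\delta)+\tfrac K8\delta^2|v|^2 .
\]
We have $\sigma_k^{(1/2)}=\frac12+\frac{k}{16}+O(k^2)$. So in both cases $\delta\to0$
gives $h''(0)+h'(0)^2/N\leq-K|v|^2$. On the other hand, \eqref{eq:exp} shows
$DT_s(x)=(1+cs)\id-\frac{s^2}2R(\cdot,v)v+O(s^3)$. Hence $h'(0)=nc+\alpha(v)$ and
$h''(0)=-nc^2-\ric^\infty_\alpha(v,v)$, and therefore
\[
\ric^\infty_\alpha(v,v)+nc^2-\frac{(nc+\alpha(v))^2}{N}\geq K|v|^2
\qquad\text{for all }c\in\R .
\]
If $N>n$, the choice $c=\alpha(v)/(N-n)$ gives $\ric^N_\alpha(v,v)\geq K|v|^2$. If $N=n$,
the left side is affine in $c$ with slope $-2\alpha(v)$, so $\alpha=0$ and $\ric\geq K$.
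If $N<n$, the inequality fails for large $c$.
\end{proof}

\begin{remark}\label{rem:support}
In Definition~\ref{def:cd} we took compactly supported marginals also for $N=\infty$, as
is done in the proof of \cite[Theorem 4.2]{ket}. For compact $M$ this is no restriction.
Moreover, \eqref{eq:ptinf} holds without it. If $\alpha$ is square integrable, as in
\cite{ket}, then $\phi_t$ is integrable for every optimal plan of bounded compression, so
every such plan satisfies \eqref{eq:cd}.

What cannot be required for unbounded supports is bounded compression itself. In the
hyperbolic plane, the midpoints between two equal, very small discs at distance $\ell$
fill about $1/\cosh(\ell/2)$ times the area of one disc. A sequence of such pairs, far
apart from each other and with $\ell\to\infty$, gives bounded $\rho_0,\rho_1$ and
unbounded $\rho_{1/2}$.
\end{remark}

\section{Evolution variational inequality and contraction}\label{sec:evi}
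\noindent
In this section $M$ is compact. By standard parabolic theory $P_t$ is a Markov semigroup
with a smooth positive kernel, and $P_tf$ is smooth on $[0,\infty)\times M$ for smooth
$f$. The dual flow is defined by $\int f\,d\mathcal H_t\mu=\int P_tf\,d\mu$. Thus
$\mathcal H_s\mu\to\mu$ as $s\to0$. For $s>0$ we have $\mathcal H_s\mu=\omega_s\vol$ with
a smooth positive density that solves
\begin{equation}\label{eq:fp}
\partial_s\omega_s+\Div(\omega_sX_s)=0,\qquad X_s=Z-\nabla\log\omega_s .
\end{equation}
So $\mathcal H_s\mu$ is transported by the flow of the smooth vector field $X_s$. In
particular, it is locally Lipschitz in $s>0$ with respect to $W_2$.

\begin{definition}[{\cite[Definition 7.3]{ket}}]
A locally absolutely continuous curve $(\eta_s)_{s>0}$ in $\mathcal P^2(\vol)$ is an
\emph{$EVI_{K,\infty}$-flow curve that starts in $\mu$} if $\eta_s\to\mu$ as $s\to0$, and
if for each $\nu\in\mathcal P^2(\vol)$ and almost every $s$
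\begin{equation}\label{eq:evi}
\frac12\frac{d}{ds}W_2^2(\eta_s,\nu)+\frac K2W_2^2(\eta_s,\nu)
\leq\Ent(\nu)-\Ent(\eta_s)-\phi_1(\Pi)
\end{equation}
for every optimal plan $\Pi$ from $\eta_s$ to $\nu$.
\end{definition}
\noindent
There is exactly one such plan \cite{mccann}, so this agrees with the wording of
\cite{ket}; our proof does not use uniqueness. The sign of $\phi_1(\Pi)$ changes if $\Pi$
is oriented from $\nu$ to $\eta_s$. Finally, $BE(K,\infty)$ is the condition of Bakry and
Emery \cite{be}:
\[
\Gamma_2(f):=\tfrac12L|\nabla f|^2-\langle\nabla f,\nabla Lf\rangle\geq K|\nabla f|^2
\qquad\text{for all }f\in C^\infty(M).
\]
Its semigroup form \eqref{eq:grad} occurs in the cycle of implications below, so it is
equivalent to the five properties as well.

\begin{proof}[Proof of Theorem \ref{thm:A}]
``(i)$\Leftrightarrow$(ii)'' is the case $N=\infty$ of Theorem~\ref{thm:B}.
\medskip

\noindent``(i)$\Rightarrow$(iii)'': We may assume $\Ent(\nu)<\infty$. Let $s>0$ be a point
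of differentiability of $W_2^2(\mathcal H_s\mu,\nu)$, and let $\Pi$ be an optimal plan from
$\mu_0=\mathcal H_s\mu$ to $\mu_1=\nu$. Move $\gamma_0$ by the flow of \eqref{eq:fp} and keep
$\gamma_1$ fixed. This couples $\mathcal H_{s+h}\mu$ with $\nu$, so \eqref{eq:first} gives
\begin{align*}
\frac12\frac d{ds}W_2^2(\mathcal H_s\mu,\nu)
&\leq-\int\langle X_s(\gamma_0),\dot\gamma_0\rangle\,d\Pi\\
&=\lim_{t\downarrow0}\frac1t\Big[\int\log\omega_s\,d\mu_t-\Ent(\mu_0)-\phi_t(\Pi)\Big].
\end{align*}
By Jensen's inequality $\int\log\omega_s\,d\mu_t\leq\Ent(\mu_t)$. By step 1 of the proof of
Theorem~\ref{thm:B}, the plan $\Pi$ satisfies \eqref{eq:cd}. So the limit is at most
$\Ent(\nu)-\Ent(\mu_0)-\phi_1(\Pi)-\frac K2W_2^2(\mu_0,\nu)$, which is \eqref{eq:evi}.
\medskip

\noindent``(iii)$\Rightarrow$(iv)'': We double the time variable as in \cite{ags}, and the
line integrals cancel as in \cite{ket}. The function
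$D(s,r)=\frac12W_2^2(\mathcal H_s\mu,\mathcal H_r\nu)$ is locally Lipschitz on
$(0,\infty)^2$. Let $m(s,r)$ be the largest value of $\phi_1(\Pi)$ among the optimal plans
from $\mathcal H_s\mu$ to $\mathcal H_r\nu$. The space $\mathcal G(M)$ is compact, $\phi_1$
is continuous on it, and weak limits of optimal plans are optimal. So the maximum is
attained and $m$ is upper semicontinuous, hence Borel. Apply \eqref{eq:evi} to a maximizing
plan and to its time reversal. By Fubini's theorem, for almost every $(s,r)$,
\begin{align*}
\partial_sD+KD&\leq\Ent(\mathcal H_r\nu)-\Ent(\mathcal H_s\mu)-m(s,r),\\
\partial_rD+KD&\leq\Ent(\mathcal H_s\mu)-\Ent(\mathcal H_r\nu)+m(s,r).
\end{align*}
The sum shows that $e^{K(s+r)}D$ is nonincreasing along almost every line of direction
$(1,1)$, and by continuity along all of them. Hence $e^{2Kt}D(t,t)\leq e^{2Ks}D(s,s)$ for
$0<s<t$. Let $s\to0$.
\medskip

\noindent``(iv)$\Rightarrow$(v)'': This is the elementary half of the duality in
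\cite{rs,kuwada}. A smooth $f$ satisfies
$|f(y')-f(x')|\leq|\nabla f|(x')\,d(x',y')+Cd^2(x',y')$. Integrate this against an optimal
coupling of $\mathcal H_t\delta_x$ and $\mathcal H_t\delta_y$. By (iv),
\[
|P_tf(y)-P_tf(x)|\leq\big(P_t|\nabla f|^2(x)\big)^{\frac12}e^{-Kt}d(x,y)+Ce^{-2Kt}d^2(x,y).
\]
Dividing by $d(x,y)$ and letting $y\to x$, we get
\begin{equation}\label{eq:grad}
|\nabla P_tf|^2\leq e^{-2Kt}P_t|\nabla f|^2 .
\end{equation}
The two sides agree at $t=0$, and comparing their derivatives there gives
$\Gamma_2(f)\geq K|\nabla f|^2$.
\medskip

\noindent``(v)$\Rightarrow$(i)'': Bochner's formula reads
$\Gamma_2(f)=|\nabla^2f|^2+\ric^\infty_\alpha(\nabla f,\nabla f)$. Given $v\in T_xM$, choose
$f$ with $\nabla f(x)=v$ and $\nabla^2f(x)=0$.
\end{proof}

\end{document}
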